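# Transversal local rigidity of abelian translation actions on nilmanifolds of any step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove transversal local rigidity for Diophantine translation actions of $\mathbb R^k$ and $\mathbb Z^k$ on nilmanifolds. The examples include $\mathbb R^2$- and $\mathbb Z^2$-actions in every step. In step two we treat every action with globally hypoelliptic leafwise Laplacian and, more generally, every Diophantine action that has, quantitatively, no Heisenberg nilflow factor. The space of homogeneous deformations may be singular, and the perturbed family need only be continuous in its parameter.

## 1. Introduction

Let $M=\Gamma\backslash N$ be a compact nilmanifold of dimension $n$. We regard elements of the Lie algebra $\mathfrak n$ as vector fields on $M$, and fix a Euclidean norm on $\mathfrak n$. An *action* of $\mathbb R^k$ is a $k$-tuple of commuting smooth vector fields. Fix a translation action $\rho=(X_1,\dots,X_k)$, where the $X_i\in\mathfrak n$ are linearly independent and span $\mathfrak a$.

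The action $\rho$ is *transversally locally rigid* if it lies in a finite-dimensional $C^1$ family of actions, every small perturbation of which contains a smooth conjugate of $\rho$. It is *GH* if $\Delta_\rho=\sum X_i^2$ is globally hypoelliptic.

### 1.1. Previous results

To my knowledge, the transversal rigidity results for non-abelian $N$ are the following.

* Damjanović [D1] treats $\mathbb R^2$-actions in step two generated by one Diophantine horizontal field and one Diophantine field in $[\mathfrak n,\mathfrak n]$. The conjugacy is up to a linear time change.
* Damjanović and Tanis [DT] treat a class of Diophantine $\mathbb Z^2$-actions on Heisenberg nilmanifolds.

Both follow the scheme of [DK, D2]. It requires tame inverses of the first two coboundary operators, and a $C^1$ family of actions that parametrizes the first cohomology.

An extension to higher step is proposed in [D1, §5.1], and [D1, §5.3] asks about individual perturbations. The paper [DT] notes the lack of results in higher step, and leaves the Heisenberg actions of Cosentino and Flaminio [CF] for future work. Sandfeldt [S] proves that locally free GH actions on nilmanifolds are smoothly conjugate to translation actions, and announces GH examples in higher step. Related KAM theorems concern semisimple quotients [DK, W] and volume-preserving perturbations of affine toral actions with a step-two generator [DFS].

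### 1.2. Hypotheses

Let $\mathfrak n=\mathfrak n_1\supset\mathfrak n_2\supset\dots\supset0$ be a rational central series, so that $[\mathfrak n,\mathfrak n_j]\subset\mathfrak n_{j+1}$. A *character of layer $j$* is a nonzero $\lambda\in(\mathfrak n_j/\mathfrak n_{j+1})^*$ that is integer-valued on $\mathfrak n_j\cap\log\Gamma$. A subspace $\mathfrak v\subset\mathfrak n_j$ is *Diophantine in layer $j$* if $\|\lambda|_{\mathfrak v}\|\ge c|\lambda|^{-\gamma}$ for all such $\lambda$. Here and below $c,\gamma>0$ are constants.

For $\ell\in\mathfrak n^*$ define $J_\ell:\mathfrak n\to\mathbb R\oplus\mathfrak n^*$ by $J_\ell Z=(\ell(Z),\ell([Z,\cdot]))$.

**Hypothesis (I).** $N$ has step at most two, and:

* **(D1)** $\mathfrak a$ is Diophantine in $\mathfrak n/[\mathfrak n,\mathfrak n]$;
* **(D2)** $\|\wedge^2(J_\ell|_{\mathfrak a})\|\ge c|\ell|^{-\gamma}$ for all $\ell$ that are integer-valued on $\log\Gamma$ and nonzero on $[\mathfrak n,\mathfrak n]$.

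**Hypothesis (II).** $N$ has any step, and there is a rational central series in which each layer $j$ is of one of two types.

* *Type (a):* $\mathfrak a\cap\mathfrak n_j$ is Diophantine in layer $j$.
* *Type (b):* $j\ge2$, and both of the following hold.
  * **(b1)** For all characters $\lambda$ of layer $j$, the map $\Omega_\lambda:\mathfrak a\to\mathfrak n_{j-1}^*$, $X\mapsto\lambda([X,\cdot])$, satisfies $\|\wedge^2\Omega_\lambda\|\ge c|\lambda|^{-\gamma}$.
  * **(b2)** $\mathfrak n$ has a basis of vectors $Y$ for which $[\mathfrak a_Y,\mathfrak n_{j-1}]$ is Diophantine in layer $j$, where $\mathfrak a_Y=\{X\in\mathfrak a:[X,Y]\in\mathfrak n_j\}$.

### 1.3. Results

Let $\mathcal B=\{([X_i,Y])_i:Y\in\mathfrak n\}\subset\mathfrak n^k$, and fix a linear complement $\mathcal S$ of $\mathcal B$. Put
$$Q(w)=([X_i+w_i,X_j+w_j])_{i<j},\qquad \mathcal C=\{w\in\mathcal S:Q(w)=0\},\qquad \mathcal C_\delta=\mathcal C\cap\{|w|\le\delta\}.$$
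By the implicit function theorem, every translation action near $\rho$ is $\operatorname{Ad}(N)$-conjugate to some $\rho+w$ with $w\in\mathcal C$ small. A *continuous family* means one that is continuous for the $C^\infty$ topology.

**Theorem A.** Assume (I) or (II). There are $r_0\in\mathbb N$ and $\delta_0>0$ with the following properties.

1. For each $0<\delta\le\delta_0$ there is $\varepsilon>0$ such that every continuous family of actions $(V^w)_{w\in\mathcal C_\delta}$ with $\|V^w-\rho-w\|_{C^{r_0}}<\varepsilon$ contains a $C^\infty$ conjugate of $\rho$.
2. There is a $C^1$ map $\xi:\mathbb R^d\to\mathcal C$ with $\xi(0)=0$ such that the same holds for the families $(\rho+\xi(p))_{|p|\le\delta}$. Thus $\rho$ is transversally locally rigid.
3. For each compact $\mathcal K\subset N$ there is $\varepsilon>0$ with this property. Suppose $\|V-\rho\|_{C^{r_0}}<\varepsilon$, and one orbit $x(t)$ of the lift of $V$ to $N$ satisfies $x(t)\in y\exp(\sum t_iX_i)\mathcal K$ for some $y\in N$ and all $t\in\mathbb R^k$. Then $V$ is $C^\infty$ conjugate to $\rho$. This applies in particular if $V$ is topologically conjugate to $\rho$ by a homeomorphism close to the identity.
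4. Suppose that every $w\in[\mathfrak n,\mathfrak n]^k$ with $[X_i,w_j]=[X_j,w_i]$ for all $i,j$ lies in $\mathcal B$. Let $V$ be sufficiently $C^{r_0}$-close to $\rho$, and suppose $\int V_i\,d\mathsf m\equiv X_i$ modulo $[\mathfrak n,\mathfrak n]$ for some $V$-invariant probability measure $\mathsf m$ and all $i$. Then $V$ is $C^\infty$ conjugate to $\rho$.

**Theorem B.** Let $X_1,\dots,X_k\in\mathfrak n$ commute, and suppose the suspension $(X_i+\partial_i)_i$ on $M\times\mathbb T^k$ satisfies (I) or (II). Then parts 1 and 2 hold for $\mathbb Z^k$-actions, with $\rho+w$ replaced by the action generated by the translations $\exp(X_i+w_i)$.

**Corollary C.** Theorem A applies in each of the following cases.

* (i) $N$ has step two and $\rho$ is GH. Hence, by [S, Theorem B], every locally free smooth GH action of $\mathbb R^k$ on a two-step nilmanifold is transversally locally rigid.
* (ii) $N$ has step two, $\mathfrak a$ is defined over a number field, $\rho$ is minimal on the base torus, and no Heisenberg nilflow is an algebraic factor of $\rho$.
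* (iii) $N$ is a Heisenberg group, $k\ge2$, and (D1) holds. If $\mathfrak a$ meets the centre trivially, part 4 applies.
* (iv) $N=N'\times N''$ has any step, and $\mathfrak a$ contains $X'\in\mathfrak n'$ and $X''\in\mathfrak n''$, each spanning a Diophantine line in $\mathfrak n/[\mathfrak n,\mathfrak n]$.
* (v) All layers of the lower central series are of type (a). This is the extension proposed in [D1, §5.1].

In every step, case (iv) occurs with $k=2$, and case (v) occurs with $k$ equal to the step. Both have discrete versions to which Theorem B applies.

### 1.4. Remarks

*The family must in general be larger than the one in the arXiv version of [D1].* On the five-dimensional Heisenberg group that family is $(X(a),bZ)$, with $X(a)$ horizontal and $Z$ central. Choose a horizontal $Y(a)$, smooth in $a$, that commutes with $X(a)$ and is not proportional to it. The rotation vectors of $(X(a),bZ+\varepsilon Y(a))$ span a plane, while those of $\rho$ span a line. So this perturbed family contains no conjugate of a linear time change of $\rho$. The family $\mathcal C$ corrects this.

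*Deformations can be obstructed.* Multiply the same manifold by a circle with generator $T$, and take $\rho=(X,Z,T)$ with $X$ Diophantine. Let $Y_2,Y_3$ commute with $X$ but not with each other. The cocycle $(0,Y_2,Y_3)$ is tangent to no curve of translation actions. So no $C^1$ family of translation actions parametrizes the first cohomology as [D2] requires. Theorem A still applies.

*Scope.* In step two, (I) is necessary as well as sufficient for our linear estimates. I do not claim that it is necessary for rigidity, or that (II) covers all GH actions in higher step.

*Method.* The use of commutation in a KAM scheme comes from Moser [M] and Damjanović–Katok. Heisenberg pairs and integration along orbits are used as in [FF, CF]. Exploiting commuting directions together with ellipticity is inspired by [DK, W]. Three further ingredients are introduced here: a two-parameter a priori estimate that replaces tame splitting, an iteration that stops continuously, and a topological argument on the link of $\mathcal C$.

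## 2. Linear estimates for functions

Let $\Lambda=(1-\sum Y_a^2)^{1/2}$ for an orthonormal basis $(Y_a)$ of $\mathfrak n$, and let $\|u\|_s=\|\Lambda^su\|_{L^2}$. For an integer $r\ge1$ and a real $K\ge1$ put
$$\mu(x)=\min\{1,(x/K)^r\},\qquad |u|_{r,K}=\|\mu(\Lambda)u\|_0 .$$
Then $K^{-r}\|u\|_0\le|u|_{r,K}\le\min\{\|u\|_0,K^{-r}\|u\|_r\}$. Let $S_K$ be the spectral projection onto $\{\Lambda\le K\}$. Writing $g=S_Kg+(1-S_K)g$ shows that, for a linear operator $A$,
$$\|Ag\|\le\min\{\|g\|_1,K^{-r}\|g\|_{r+1}\}\ \text{ for all }g\quad\Longrightarrow\quad\|Ag\|\le2|\Lambda g|_{r,K}.\tag{1}$$

Let $C_0^\infty$ denote the smooth functions of mean zero. A cochain is a linear map $f:\mathfrak a\to C_0^\infty$. Set $d^0u(X)=Xu$ and $d^1f(X,Z)=Xf(Z)-Zf(X)$. We consider two properties.

* **(L1)** There is $\sigma$ such that $|u|_{r,K}\le C_r|\Lambda^\sigma d^0u|_{r,K}$ for all $u\in C_0^\infty$ and all $r,K$.
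* **(L2)** For every $s$ there are $s',C$ such that $\inf_u\|f-d^0u\|_s\le C\|d^1f\|_{s'}$ for all cochains $f$.

No bound on $s'$ in terms of $s$ is required.

**Proposition 1.** Each of (I) and (II) implies (L1) and (L2). In step two, (L1) and (L2) together imply (I), and GH implies (I).

We first record a fact about the lower central series. For $j\ge2$,
$$\mathfrak v\text{ Diophantine in layer }1\quad\Longrightarrow\quad[\mathfrak v,\mathfrak n_{j-1}]\text{ Diophantine in layer }j.\tag{2}$$
Indeed, given $\lambda$, some $W$ in a fixed rational basis of $\mathfrak n_{j-1}$ has $\lambda([\cdot,W])\ne0$. This is a rational functional on $\mathfrak n/\mathfrak n_2$ with bounded denominator and norm $O(|\lambda|)$.

### 2.1. Reduction to single directions

**Lemma 2.** Uniformly over bases $(Y_a)$ of $\mathfrak n$ in a compact set of bases,
$$|u|_{r,K}\le C_r\Big(\sum_a\|\mu(|Y_a|)u\|_0+K^{-r}\|u\|_0\Big).$$

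*Proof.* The operator $\mathcal P=K^{-2r}\sum(-1)^rY_a^{2r}$ is elliptic and nonnegative. Put $v=(1+\mathcal P)^{-1}u$ and
$$E^2=\|u-v\|_0^2+\langle\mathcal Pv,v\rangle=\langle\mathcal Pv,u\rangle,\qquad E'=E+K^{-r}\|u\|_0.$$
Gårding's inequality and elliptic regularity give $K^{-r}\|v\|_r+K^{-2r}\|v\|_{2r}\le C_rE'$.

In the $a$-th term of $\langle\mathcal Pv,u\rangle$, split $u$ spectrally at $|Y_a|=K$, and move $r$ derivatives onto the low part. This gives
$$E^2\le\sum_a\|\mu(|Y_a|)u\|_0\big(K^{-r}\|Y_a^rv\|_0+K^{-2r}\|Y_a^{2r}v\|_0\big)\le C_rE'\sum_a\|\mu(|Y_a|)u\|_0 .$$
So $E'$ is bounded by the right side of the lemma. Finally, $|u|_{r,K}\le\|u-v\|_0+K^{-r}\|v\|_r\le C_rE'$. ∎

### 2.2. Blocks and Hardy's inequality

Fourier expansion along the successive torus fibres decomposes $L_0^2(M)$ into $N$-invariant *blocks* $\mathcal H_{j,\lambda}$, indexed by the characters of the layers. On $\mathcal H_{j,\lambda}$, each $Z\in\mathfrak n_j$ acts by $2\pi i\lambda(Z)$. The operator $\Lambda$ preserves every closed $N$-invariant subspace, and $\Lambda\ge c|\lambda|$ on $\mathcal H_{j,\lambda}$.

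For smooth vectors in a block, write $v\prec v'$ if for every $s$ there are $s',C$, independent of the block and the vectors, with $\|v\|_s\le C\|v'\|_{s'}$. Factors of polynomial size in $|\lambda|$ are absorbed by $\prec$. By nilpotency, for $Y$ in a bounded set,
$$\|e^{\tau Y}v\|_s\le C_s(1+|\tau|)^{ns}\|v\|_s.\tag{3}$$

Suppose $[X,W]\in\mathfrak n_j$ acts on the block as $ib\ne0$, and put $t=W/(ib)$. By the Stone–von Neumann theorem the block is a space $L^2(\mathbb R,\mathcal H')$, where $t$ is the coordinate and $X=d/dt$. Smooth vectors are Schwartz functions of $t$. Integration by parts on half-lines, where the boundary terms have the favourable sign, gives
$$\|1_{|t|\ge x}\,t^mv\|_0\le2\|1_{|t|\ge x}\,t^{m+1}Xv\|_0\qquad(x\ge0,\ m\ge0).\tag{4}$$

Let $D$ be a word in basis vectors. Apply (4) with $x=0$ to $Dv$, write $XD=DX+\operatorname{ad}_XD$, and repeat. Since $\operatorname{ad}_X$ is locally nilpotent, we obtain the finite sum
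$$\|Dv\|_0\le\sum_{m\ge0}2^{m+1}\|t^{m+1}(\operatorname{ad}_X^mD)Xv\|_0.\tag{5}$$
In particular, if $X,W$ are unit vectors and $1/|b|$ is polynomially bounded, then $v\prec Xv$.

### 2.3. Proof of (L1)

It suffices to prove $|u|_{r,K}\le C_r|\lambda|^\gamma|\Lambda d^0u|_{r,K}$ on each block. In a layer of type (a), some unit $X\in\mathfrak a$ acts by a scalar of modulus at least $c|\lambda|^{-\gamma}$, so this is immediate.

Every other layer satisfies (b2). Under (I), this follows from (D1) and (2), since $\mathfrak a_Y=\mathfrak a$ in layer 2. Fix $\eta>0$ so small that moving each vector of the basis in (b2) by at most $\eta$ leaves it a basis.

For a basis vector $Y$, choose unit vectors $X\in\mathfrak a_Y$ and $W\in\mathfrak n_{j-1}$ such that, on the block,
$$[X,W]=ib,\qquad |b|\ge c|\lambda|^{-\gamma},\qquad [X,Y]=i\beta .$$

*Case $|\beta|\ge\eta|b|$.* Apply (4) to the pair $X,Y$. For all $x\ge0$,
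$$\|1_{|Y|\ge x}u\|_0\le2|\beta|^{-1}\|1_{|Y|\ge x}YXu\|_0.$$
Square, integrate against $d(\mu^2)(x)$, and use (1):
$$\|\mu(|Y|)u\|_0\le2|\beta|^{-1}\|\mu(|Y|)YXu\|_0\le C_r|\lambda|^\gamma|\Lambda Xu|_{r,K}.$$

*Case $|\beta|<\eta|b|$.* Replace $Y$ by $Y'=Y-(\beta/b)W$, which commutes with $X$ on the block. By (3), the resolvent $(K+Y')^{-1}=\int_0^\infty e^{-K\tau}e^{-\tau Y'}d\tau$ preserves smooth vectors and has norm $O(1/K)$ on $H^1$. Hence $\Psi=(Y'(K+Y')^{-1})^r$ satisfies
$$\|\Psi g\|_1\le C_r\min\{\|g\|_1,K^{-r}\|g\|_{r+1}\}.$$
By the spectral theorem, (4) and (1),
$$\|\mu(|Y'|)u\|_0\le2^{r/2}\|\Psi u\|_0\le C_r|b|^{-1}\|W\Psi Xu\|_0\le C_r|\lambda|^\gamma|\Lambda Xu|_{r,K}.$$

Finally, (4) gives $K^{-r}\|u\|_0\le C|\lambda|^\gamma K^{-r}\|Xu\|_1\le C|\lambda|^\gamma|\Lambda Xu|_{r,K}$. Lemma 2, applied to the modified basis, finishes the proof. Under (I) we have used only (D1).

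### 2.4. Proof of (L2) under (II)

It suffices to find, on each block, a smooth $u$ with $f-d^0u\prec d^1f$. Finite sums of these $u$ then give (L2), because the block expansion of $f$ converges in every Sobolev norm.

In type (a), take the scalar operator $X$ above and $u=X^{-1}f(X)$. Then $f(Z)-Zu=X^{-1}d^1f(X,Z)$. For type (b) we use a lemma.

**Lemma 3.** Let $X,X'\in\mathfrak a$ and $W\in\mathfrak n_{j-1}$ be unit vectors. Suppose that on the block $[X,W]=ib$ with $1/|b|$ polynomially bounded, that $[X',W]=0$, and that $v\prec X'v$. Then there is a smooth $u$ with $f-d^0u\prec d^1f$.

*Proof.* Let $t=W/(ib)$, and fix $\chi\in C_c^\infty(\mathbb R)$ with integral 1. Define
$$\Pi v=\int_{\mathbb R}\chi(t)e^{\tau X}v\,d\tau=\int_{\mathbb R}e^{\tau X}\chi(t-\tau)v\,d\tau .$$
For each basis vector $Y$, the commutator $[Y,t]$ is a polynomially bounded scalar $c_Y$. So $[Y,\chi(t-\tau)]=c_Y\chi'(t-\tau)$. Since $|t-\tau|$ is bounded on the support of $\chi(t-\tau)$, we get
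$$(1+|\tau|)^m\chi(t-\tau)v\prec v$$
for every $m$, uniformly in $\tau$. With (3), this shows that the integrals converge in all norms and that $\Pi v\prec v$.

The fundamental theorem of calculus gives $\Pi X=0$ and
$$\Pi v-v=X\int_{\mathbb R}\int_0^\tau e^{\tau'X}\chi(t-\tau)v\,d\tau'\,d\tau .$$
Also, $X'$ commutes with $\Pi$, because it commutes with $X$ and $W$.

Choose a smooth $u$ with $f(X)-Xu=\Pi f(X)$, and put $e=f-d^0u$. Then
$$e(X)\prec X'\Pi f(X)=\Pi\,d^1f(X',X)\prec d^1f.$$
For any unit $Z\in\mathfrak a$, (5) gives $e(Z)\prec Xe(Z)=Ze(X)+d^1f(X,Z)\prec d^1f$. ∎

Assume (b1), and choose unit $X,W$ with $|\lambda([X,W])|=\|\Omega_\lambda\|$. The first two singular values of $\Omega_\lambda$ are bounded below by a negative power of $|\lambda|$, up to a constant. On the hyperplane $\{X'\in\mathfrak a:\lambda([X',W])=0\}$, the norm of $\Omega_\lambda$ is at least the second singular value. So (5) applies to some unit $X'$ in this hyperplane, and Lemma 3 proves (L2).

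### 2.5. Step two

Assume (D1). The first layer is of type (a). Decompose the remaining blocks into irreducible representations $\pi_\ell$.

We use Richardson's criterion [R]: $\pi$ occurs in $L^2(M)$ exactly when its coadjoint orbit contains an $\ell$ with a rational polarization $\mathfrak p$ such that $\ell(\mathfrak p\cap\log\Gamma)\subset\mathbb Z$. In particular, $\pi_\ell$ occurs whenever $\ell$ is integer-valued on $\log\Gamma$.

Conversely, $\log\Gamma$ contains an additive lattice [CG, §5.4]. The restriction $\ell|_{\mathfrak p}$ extends to a functional that is integral on this lattice, and every extension lies in the same orbit. So each component is $\pi_\ell$ for a rational $\ell$ of bounded denominator.

Let $\omega=\ell([\cdot,\cdot])$. Its radical $\mathfrak r$ contains $[\mathfrak n,\mathfrak n]$ and acts by the scalars $2\pi i\ell$. Adding $\omega(Y,\cdot)$ to $\ell$, with $Y$ in a fixed rational lattice, we may arrange $|\ell|\le C\|\ell|_{\mathfrak r}\|$. Then $\Lambda\ge c|\ell|$ on $\pi_\ell$. So $\prec$ absorbs powers of $|\ell|$, and Lemma 3 holds on $\pi_\ell$.

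We claim that for unit $Z\in\mathfrak n$,
$$|J_\ell Z|\,v\prec Zv\prec|J_\ell Z|\,v.\tag{6}$$
Put $\beta=|\omega(Z,\cdot)|$. By integrality, the nonzero singular values of $\omega$ are at least $c|\ell|^{-n}$. So $Z=R+Z'$ with $R\in\mathfrak r$ and $|Z'|\le C|\ell|^n\beta$, and
$$Zv=2\pi i\ell(R)v+Z'v.$$
This gives the second relation in (6).

If $\beta\ne0$, apply (5) to $Z$ and a unit $W$ with $\omega(Z,W)=\beta$. Each commutator with $Z$ replaces a letter of $D$ by a scalar $O(\beta)$. Hence $\beta v\prec Zv$. It follows that $Z'v\prec Zv$, and then $\ell(R)v\prec Zv$. These relations also hold trivially if $\beta=0$. Together they give the first relation in (6).

By (2), choose unit $X\in\mathfrak a$ and $W\in\mathfrak n$ with $|\omega(X,W)|\ge c|\ell|^{-\gamma}$. Put
$$\mathfrak a'=\{Z\in\mathfrak a:\omega(Z,W)=0\},\qquad\epsilon=\|J_\ell|_{\mathfrak a'}\|.$$
Then
$$c|\ell|^{-\gamma}\epsilon\le\|\wedge^2(J_\ell|_{\mathfrak a})\|\le C|\ell|\,\epsilon.\tag{7}$$
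The lower bound follows by contracting $J_\ell X\wedge J_\ell Z$ with $W$. The upper bound holds because $\mathfrak a'$ is a hyperplane.

*Sufficiency.* If (D2) holds, then (6) and (7) provide a unit $X'\in\mathfrak a'$ with $v\prec X'v$. Lemma 3 gives (L2).

*Necessity.* Applying (L1) to characters of the base torus gives (D1). Now assume (D1) and (L2), and let $\ell$ be as in (D2). Without reducing $\ell$, the estimates above hold up to powers of $|\ell|$.

Given a smooth $v$ in $\pi_\ell$, define $f(X)=v$ and $f|_{\mathfrak a'}=0$. For every smooth $u$ in $\pi_\ell$ we have $\Pi v=\Pi((f-d^0u)(X))$. Hence (L2) and (6) give
$$\|\Pi v\|_0\le C|\ell|^C\epsilon\,\|v\|_s$$
for fixed $C,s$. Complete $X$ and a multiple of $W$ to a symplectic basis modulo $\mathfrak r$. The bound on singular values allows polynomially bounded transition matrices. Take for $v$ the standard Gaussian in the resulting Schrödinger model. Then $\|\Pi v\|_0\ge c$ and $\|v\|_s\le C|\ell|^C$. So $\epsilon\ge c|\ell|^{-C}$, and (7) gives (D2).

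*GH actions.* If $\rho$ is GH, then $\Delta_\rho$ is an automorphism of the Fréchet space $C_0^\infty$; see [S, §§2–3]. Continuity of its inverse, applied to characters, gives (D1). With $u=\Delta_\rho^{-1}\sum X_if(X_i)$ we have
$$f(Z)-Zu=\Delta_\rho^{-1}\sum_iX_i\,d^1f(X_i,Z).$$
This gives (L2), and therefore (D2). Proposition 1 is proved. ∎

Sections 3–5 use only (L1) and (L2).

## 3. The linearized conjugacy equation

Identify vector fields with elements of $\mathcal V=C^\infty(M,\mathfrak n)$, and let a bar denote the mean. For $u\in\mathcal V$ and $f\in\mathcal V^k$ put
$$\mathbf d^0u=([X_i,u])_i,\qquad\mathbf d^1f=([X_i,f_j]-[X_j,f_i])_{i<j}.$$
These operators commute with taking means. Set $a=n+1$, so that $\|\cdot\|_{C^{r+1}}\le C_r\|\cdot\|_{r+a}$.

**Lemma 4.** There are $\theta\in(0,1)$, an integer $s\ge2$, and continuous linear maps $G_K:\{f\in\mathcal V^k:\bar f\in\mathcal B\}\to\mathcal V$ such that, for all $r,K\ge1$,
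$$\|G_Kf\|_{C^{r+1}}\le C_rK^{r+a}\|f\|_s,\tag{8}$$
$$\|f-\mathbf d^0G_Kf\|_0\le C_r\big(K^{-r}\|f\|_r+\|\mathbf d^1f\|_{s-1}\big)^\theta\|f\|_s^{1-\theta}.\tag{9}$$

*Proof.* The constant part is solved exactly by a fixed right inverse of $\mathbf d^0:\mathfrak n\to\mathcal B$. So assume that all means vanish.

Choose a basis of $\mathfrak n$ in which every $\operatorname{ad}X_i$ is strictly lower triangular. The $b$-th component of $\mathbf d^0u$ is $d^0u^b$ plus a constant linear combination of earlier components. The same holds for $\mathbf d^1$. Put $q=2\sigma+2$ and $\theta=2^{-n-1}$. Induction on components gives three estimates.

First, multiplying (L1) by $K^r$ and letting $K\to\infty$ gives $\|u^b\|_r\le C_r\|d^0u^b\|_{r+\sigma}$. Hence, for some $q'$,
$$\|u\|_q\le C\|\mathbf d^0u\|_{q'}.\tag{10}$$

Second, Cauchy–Schwarz gives $|\Lambda^\sigma g|_{r,K}^2\le|g|_{r,K}\|g\|_{2\sigma}$. If $\|u\|_q=1$, then (L1) yields
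$$|u^b|_{r,K}\le C_r\Big(|\mathbf d^0u|_{r,K}+\sum_{b'<b}|u^{b'}|_{r,K}\Big)^{1/2},$$
and all terms inside the parentheses are bounded. By induction and homogeneity,
$$|u|_{r,K}\le C_r|\mathbf d^0u|_{r,K}^{2\theta}\|u\|_q^{1-2\theta}.\tag{11}$$

Third, (L2) holds for $\mathbf d^0,\mathbf d^1$. Suppose the first $b-1$ components of $f$ have been corrected so that they are controlled by $\mathbf d^1f$ in a sufficiently high norm, up to an arbitrarily small error. Then $d^1f^b$ is controlled too. By (L2) we can correct $f^b$, and this does not change the earlier components.

Now project $f$ orthogonally in $H^{q'}$ onto the closure of the image of $\mathbf d^0$. By (10), the projection is $\mathbf d^0u$ for some $u\in H^q$ that depends linearly on $f$. For $s$ large enough, $e=f-\mathbf d^0u$ and $u$ satisfy
$$\|u\|_q\le C\|f\|_s,\qquad\|e\|_0\le C\|\mathbf d^1f\|_{s-1}\le C\|f\|_s.$$
Estimate (11) holds for $u$ by density.

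Put $G_Kf=S_Ku$. Then (8) is clear. Moreover,
$$\|f-\mathbf d^0S_Ku\|_0\le\|e\|_0+C\|(1-S_K)u\|_1\le\|e\|_0+C|u|_{r,K}^{1/2}\|u\|_2^{1/2}.$$
Since $|\mathbf d^0u|_{r,K}\le K^{-r}\|f\|_r+\|e\|_0$, estimate (11) gives (9). ∎

## 4. A normal form

**Proposition 5.** For each integer $m\ge2$ there is $r_0$ such that, for each $\eta>0$, there is $\varepsilon>0$ with the following property. Let $P$ be compact, and let $\xi:P\to\mathcal S$ be continuous with $|\xi|\le1/8$. Let $(V^p)_{p\in P}$ be a continuous family of actions with $\|V^p-\rho-\xi(p)\|_{C^{r_0}}<\varepsilon$.

Then there are a continuous map $w:P\to\mathcal S$ with $|w-\xi|<\eta$, and $C^\infty$ diffeomorphisms $h_p$ within $\eta$ of the identity in $C^1$, such that
$$\|h_p^*V^p-\rho-w(p)\|_{C^1}\le|w(p)|^m.\tag{12}$$

In particular, $w(p)=0$ implies that $V^p$ is smoothly conjugate to $\rho$.

*Proof.* **The iteration.** Put
$$\tau=\frac1{4m},\qquad\kappa=\frac{\theta\tau}4,\qquad r_0=\Big\lceil\frac{36(s+a)}{\kappa^2}\Big\rceil,\qquad\varepsilon_{\nu+1}=\varepsilon_\nu^{1+\kappa}.$$
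Here $\varepsilon_0$ is sufficiently small, and $\varepsilon$ is a small multiple of $\varepsilon_0$. Fix a continuous $\chi:[0,\infty)\to[0,1]$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$.

Start with $V_0=V^p$. Write uniquely $V_\nu=\rho+w_\nu+f_\nu$ with $w_\nu\in\mathcal S$ and $\bar f_\nu\in\mathcal B$. Define
$$v_\nu=\chi(|w_\nu|/\varepsilon_\nu^\tau)\,G_{K_\nu}f_\nu,\qquad V_{\nu+1}=\phi_\nu^*V_\nu,$$
where $\phi_\nu$ is the time-one map of $v_\nu$. The increasing sequence $K_\nu$, with $K_{-1}=1$, will be independent of $p$. So every $V_\nu$ is a continuous family of actions.

**Choice of $K_\nu$.** We use the standard tame estimate
$$\|\phi^*V\|_{C^r}\le C_r(1+\|V\|_{C^r}+\|v\|_{C^{r+1}})$$
for the time-one map $\phi$ of $v$, valid when $V$ and $v$ are bounded in $C^2$. Put $A_r=1+\sup_p\|V^p\|_{C^r}$. Suppose these $C^2$ bounds and $\|f_i\|_s\le1$ hold at the steps $i<\nu$. Then (8) gives
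$$\|f_\nu\|_r\le B_r^{\nu+1}A_rK_{\nu-1}^{r+a}\quad\text{for all }r.\tag{13}$$
The constants $B_r\ge1$ are independent of the family. We take them larger than the constants in (9).

The number $A_{r_0}$ is uniformly bounded, and $\log(1/\varepsilon_\nu)$ grows geometrically. So for small $\varepsilon_0$ we can choose integers $r_0\le r_1\le\cdots$, tending slowly to infinity, with
$$B_r^{\nu+2}A_r\le\varepsilon_\nu^{-\kappa}\quad\text{for }r\in\{r_0,r_\nu\}.\tag{14}$$
This sequence depends on the family, but the required smallness of $\varepsilon_0$ does not. Set $K_\nu=K_{\nu-1}\varepsilon_\nu^{-4/r_\nu}$. Summing logarithms gives
$$K_\nu\le\varepsilon_\nu^{-8/(\kappa r_0)},\qquad K_\nu^{a+1}\le\varepsilon_\nu^{-\kappa/4},\qquad K_\nu=\varepsilon_\nu^{-o(1)}.\tag{15}$$

**The inductive step.** We show that $\|f_\nu\|_0\le\varepsilon_\nu$ as long as $|w_i|\le\varepsilon_i^\tau$ for all $i<\nu$. Assume this bound up to step $\nu$.

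By (13)–(15), $\|f_\nu\|_{r_0}\le\varepsilon_\nu^{-17/\kappa}$. Interpolation and the choice of $r_0$ give $\|f_\nu\|_{s+a}\le\varepsilon_\nu^{1-\kappa/2}$. With (8), we obtain
$$\|f_\nu\|_{C^s}+\|v_\nu\|_{C^2}\le\varepsilon_\nu^{1-\kappa},\qquad\|V_{\nu+1}-V_\nu\|_{C^1}+|w_{\nu+1}-w_\nu|\le C\varepsilon_\nu^{1-\kappa}.\tag{16}$$
These bounds keep $|w_{\nu+1}|\le1/4$ and justify (13) at the next step.

Suppose now that $|w_\nu|\le\varepsilon_\nu^\tau$. Dropping the index $\nu$, commutativity reads
$$Q(w)_{ij}+(\mathbf d^1f)_{ij}+[w_i,f_j]-[w_j,f_i]+[f_i,f_j]=0.$$
The first term is constant. The second has mean zero, because $\bar f\in\mathcal B$. Subtracting means gives
$$\|\mathbf d^1f_\nu\|_{s-1}\le C\varepsilon_\nu^{1+\tau-\kappa}.$$
For $r=r_\nu$, (13)–(15) give $K_\nu^{-r}\|f_\nu\|_r\le\varepsilon_\nu^2$. Hence (9) and (14) yield
$$\|f_\nu-\mathbf d^0v_\nu\|_0\le C\varepsilon_\nu^{1+\theta\tau-2\kappa}=C\varepsilon_\nu^{1+2\kappa}.$$

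Taylor's formula along the flow $\phi^t$ of $v_\nu$ gives
$$V_{\nu+1}-\rho-w_\nu=(f_\nu-\mathbf d^0v_\nu)+[v_\nu,w_\nu+f_\nu]+\int_0^1(1-t)(\phi^t)^*[v_\nu,[v_\nu,V_\nu]]\,dt.$$
By (16), the last two terms are $O(\varepsilon_\nu^{1+\tau-\kappa})$ in $C^0$. So $\|f_{\nu+1}\|_0\le C\varepsilon_\nu^{1+2\kappa}\le\varepsilon_{\nu+1}$, which closes the induction.

**The two outcomes.** Suppose first that $|w_\nu|\le\varepsilon_\nu^\tau$ for all $\nu$. By (8) and the last part of (15), $\sum\|v_\nu\|_{C^r}<\infty$ for every $r$. So $\phi_0\circ\dots\circ\phi_\nu$ converges in $C^\infty$ to a diffeomorphism $h$ with $h^*V_0=\rho$. Thus (12) holds with $w=0$.

Otherwise, let $\nu$ be the first index with $|w_\nu|>\varepsilon_\nu^\tau$. Estimate (16) still holds at this index. Therefore
$$|w_{\nu+1}|\ge\tfrac12\varepsilon_\nu^\tau\ge2\varepsilon_{\nu+1}^\tau,$$
and all later $v_i$ vanish. Take $w=w_{\nu+1}$ and $h=\phi_0\circ\dots\circ\phi_\nu$. Since $|w|\le1/4$,
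$$\|h^*V_0-\rho-w\|_{C^1}\le C\varepsilon_\nu^{1-\kappa}\le\varepsilon_\nu^{1/2}\le(2|w|)^{2m}\le|w|^m.$$

In both cases $w=\lim w_\nu$. By (16) the convergence is uniform in $p$, so $w$ is continuous. The same estimate gives the required closeness of $w$ to $\xi$ and of $h$ to the identity. ∎

## 5. Proof of Theorem A

### 5.1. The link of $\mathcal C$

By (L1), $\rho$ has nonzero projection to the base torus. The actions $t\rho$, for $t$ near 1, have distinct projections and can be conjugated into $\rho+\mathcal C$. So $0$ is not isolated in $\mathcal C$.

By the local conic structure theorem [BCR, Theorem 9.3.6], for some small $\delta_1$ there is a norm-preserving semialgebraic homeomorphism $\varphi$ of the ball $\{|w|\le\delta_1\}\subset\mathcal S$ that takes $\mathcal C_{\delta_1}$ onto the cone over
$$L=\mathcal C\cap\{|w|=\delta_1\}.$$
Sullivan's theorem [Su] says that the link of a point in a real algebraic set has even Euler characteristic. Hence **$L$ is not contractible**.

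Since $L$ is a compact polyhedron, there is a retraction $\varrho$ onto $L$ from a neighbourhood $\{\operatorname{dist}(\cdot,L)<\eta_1\}$. Put $\alpha(w)=\delta_1\varphi(w)/|w|$, and define
$$U=\{0<|w|\le\delta_1:\operatorname{dist}(\alpha(w),L)<\eta_1\},\qquad\Theta=\varrho\circ\alpha:U\to L.$$
The complement of $U$ in the ball is compact and semialgebraic, and $Q$ vanishes on it only at $0$. By the Łojasiewicz inequality [BCR, §2.6], $|Q(w)|\ge c|w|^{m_0}$ on this complement, for some $m_0$.

Apply Proposition 5 with a fixed $m>\max\{m_0,4n\}$. The fields $h_p^*V^p_i$ commute, so (12) implies
$$|Q(w(p))|\le C|w(p)|^m.\tag{17}$$
Consequently there is $\delta_0<\min\{1/8,\delta_1/2\}$, independent of the family, such that
$$0<|w(p)|\le2\delta_0\quad\Longrightarrow\quad w(p)\in U.\tag{18}$$

**Lemma 6.** Let $P$ be compact and contractible, let $P'\subset P$ be compact, and let $\xi:P\to\mathcal C_{\delta_0}$ be continuous. Suppose that $\xi$ does not vanish on $P'$ and that $\Theta\circ\xi|_{P'}$ is not null-homotopic. Then every continuous family of actions sufficiently $C^{r_0}$-close to $\rho+\xi$ contains a smooth conjugate of $\rho$.

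*Proof.* Take $\eta<\delta_0$ in Proposition 5 so small that, on $P'$, the straight-line homotopy from $\xi$ to $w$ stays in $U$. If $w$ had no zero, then by (18) the map $\Theta\circ w$ would be defined on all of $P$. Its restriction to $P'$ would be null-homotopic, a contradiction. So $w(p)=0$ for some $p$. ∎

### 5.2. Parts 1 and 2

For part 1, take $P=\mathcal C_\delta$, which is a cone, and let $\xi$ be the inclusion. Put $P'=\mathcal C\cap\{|w|=\delta\}$. Then $\Theta|_{P'}$ is a homeomorphism onto the non-contractible space $L$, so Lemma 6 applies.

For part 2, we use a theorem of Ohmoto and Shiota [OS, Theorem 1.1]: a locally closed semialgebraic set has a triangulation whose realization map is $C^1$, in the sense that it extends to a $C^1$ map near the polyhedron. Let $\psi$ be such a map for $\mathcal C$. After subdivision, $x_0=\psi^{-1}(0)$ is a vertex whose closed star maps into $\mathcal C_{\delta_0}$. Let $L'$ be its link.

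The map $\Theta\circ\psi:L'\to L$ is a homotopy equivalence, because the two systems of punctured conical neighbourhoods of $0$ are nested in each other. So $L'$ is nonempty and not contractible. By Whitehead's theorem, there are $d\ge1$ and a map $g:S^{d-1}\to L'$ that is not null-homotopic.

We may take $g$ smooth as a map into Euclidean space. To do so, approximate each barycentric coordinate by a nonnegative smooth function supported where that coordinate is positive, and normalize. Now define
$$\xi(p)=\psi\Big(x_0+\frac{|p|^2}{1+|p|^2}\big(g(p/|p|)-x_0\big)\Big),\qquad\xi(0)=0.$$
This map is $C^1$. Lemma 6 applies to each ball $\{|p|\le\delta\}$, with $P'$ its boundary.

### 5.3. Parts 3 and 4

Apply Proposition 5 to the single action $V$, with $\xi=0$. In both parts it suffices to prove $|w|\le C|w|^2$, since $w$ can be made arbitrarily small.

*Part 3.* Suppose $w\ne0$, and put $T=|w|^{-2}$. After enlarging $\mathcal K$ by a fixed amount, $h^*V$ also has an orbit as in the hypothesis. Let $x(t)$ be its restriction to the $i$-th coordinate axis, and put $X'=X_i+w_i$.

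By (12), the curve $z(t)=x(0)^{-1}x(t)e^{-tX'}$ satisfies $z^{-1}\dot z=\operatorname{Ad}(e^{tX'})\,O(|w|^m)$. So for $|t|\le T$,
$$\big|\log\big(e^{-tX'}x(0)^{-1}x(t)\big)\big|\le CT^{2n}|w|^m\le C.$$
Put $g=y^{-1}x(0)\in\mathcal K$, which does not depend on $i$. It follows that
$$\log\big(e^{-t\operatorname{Ad}(g^{-1})X_i}e^{tX'}\big)$$
is bounded on $[-T,T]$ in terms of $\mathcal K$. This is a polynomial in $t$ of degree at most $n$. Its linear coefficient $X'-\operatorname{Ad}(g^{-1})X_i$ is therefore $O(1/T)$. Hence
$$\operatorname{dist}(\rho+w,\operatorname{Ad}(N)\rho)\le C|w|^2.$$
The unipotent orbit $\operatorname{Ad}(N)\rho$ is a closed submanifold with tangent space $\mathcal B$ at $\rho$. Since $w\in\mathcal S$, the left side is at least $c|w|$.

*Part 4.* The projection $\operatorname{pr}:\mathfrak n\to\mathfrak n/[\mathfrak n,\mathfrak n]$ defines a closed vector-valued 1-form on $M$. So the integrals $\int\operatorname{pr}V_i\,d\mathsf m$ are unchanged when $V$ and $\mathsf m$ are transported by a diffeomorphism isotopic to the identity. By (12), $|\operatorname{pr}w|\le C|w|^m$. By (17), $|\mathbf d^1w|\le C|w|^2$. The hypothesis says that $w\mapsto(\operatorname{pr}w,\mathbf d^1w)$ is injective on $\mathcal S$. Therefore $|w|\le C|w|^2$. ∎

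## 6. Proof of Theorem B

For $w\in\mathcal C$, let $R_t$ be right translation by $\exp\sum t_i(X_i+w_i)$. Let $(F^z)_{z\in\mathbb Z^k}$ be an action whose generators are close to the $R_{e_i}$.

Choose a nonnegative $\zeta\in C_c^\infty((-1,1)^k)$ with $\sum_z\zeta(t-z)=1$. For $t$ near $[0,1]^k$, let $\Phi_t(x)$ be the Riemannian centre of mass of the nearby points $R_{t-z}F^z(x)$, with weights $\zeta(t-z)$. Reindexing shows that $\Phi_{t+z}=\Phi_t\circ F^z$ where both sides are defined. We use this identity to extend $\Phi$ to all $t$. Each $\Phi_t$ is a diffeomorphism, and $\Phi_0=\mathrm{id}$.

The fields
$$V_i=\partial_i+(\partial_{t_i}\Phi_t)\circ\Phi_t^{-1}$$
commute and descend to $M\times\mathbb T^k$. Their time-one maps on $M\times\{0\}$ are the generators of $F$. They depend continuously on $(F,w)$. They are $C^{r_0}$-close to $X_i+w_i+\partial_i$ when the generators of $F$ are $C^{r_0+1}$-close to the $R_{e_i}$.

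Apply Sections 3 and 4 to the suspension, with the orthogonal splitting $\mathfrak n\oplus\mathbb R^k$ and the complement $\mathcal S\oplus(\mathbb R^k)^k$. Both summands of the Lie algebra are ideals, so $G_K$ can be chosen to preserve $\mathfrak n$-valued fields. Inductively, every $f_\nu$ and $v_\nu$ is tangent to the fibres $M\times\{t\}$, and $w_\nu\in\mathcal S$.

Sections 5.1 and 5.2 therefore apply with the original variety $\mathcal C$. The resulting conjugacy preserves each fibre. Its restriction to $M\times\{0\}$ conjugates the $\mathbb Z^k$-actions. ∎

## 7. Proof of Corollary C

Case (i) is contained in Proposition 1, and (v) is a special case of (II).

(ii) In suitable bases, the entries of the maps in (D1) and (D2) are polynomials with algebraic coefficients, evaluated at integer points. By Liouville's inequality, it suffices that these maps never vanish. For (D1), this is minimality on the base torus. For (D2), $\ker J_\ell$ is a rational ideal with Heisenberg quotient. We have $\wedge^2(J_\ell|_{\mathfrak a})=0$ exactly when the image of $\mathfrak a$ in that quotient has dimension at most one, which is excluded.

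(iii) Here $J_\ell$ is injective, with rational entries of bounded denominator and size $O(|\ell|)$. So its singular values are at least $c|\ell|^{-n}$, and (D2) holds. If $\mathfrak a$ meets the centre trivially, then $\mathcal B=[\mathfrak n,\mathfrak n]^k$, so part 4 applies.

(iv) Use the lower central series. Layer 1 is of type (a). Let $j\ge2$. By (2), both $\lambda([X',\cdot])$ and $\lambda([X'',\cdot])$ have norm at least $c|\lambda|^{-\gamma}$ on $\mathfrak n_{j-1}$. The first vanishes on $\mathfrak n''_{j-1}$ and the second on $\mathfrak n'_{j-1}$, which gives (b1). Vectors in $\mathfrak n'$ commute with $X''$, and vectors in $\mathfrak n''$ commute with $X'$, which gives (b2).

*Existence.* Let $\mathfrak f$ be any rational nilpotent Lie algebra, and let $\mathbb F$ be a totally real number field of degree $e$. Then $\mathfrak f\otimes_{\mathbb Q}\mathbb F$ is a rational form of $\mathfrak n=\mathfrak f_{\mathbb R}^{\,e}$. By Malcev's theorem it determines a lattice $\Gamma$.

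The $e$ components of a character $\lambda$ of a layer are the Galois conjugates of a nonzero vector over $\mathbb F$ with bounded denominator. Taking the field norm of a nonzero coordinate shows that each component has size at least $c|\lambda|^{1-e}$. By the Borel–Cantelli lemma, almost every $A$ in any one copy of $(\mathfrak f_{\mathbb R})_j$ satisfies
$$\operatorname{dist}(\lambda(A),\mathbb Z)\ge c|\lambda|^{-\gamma}\tag{19}$$
for all characters $\lambda$ of layer $j$.

For (iv), take $e=2$, and choose $X'$ and $X''$ in the two factors satisfying (19) in layer 1. The suspension also satisfies (II). Its first layer is of type (a) by (19), and its other layers are treated as above.

For (v), let $e$ be the step of $\mathfrak f$. Choose $X_j$ in the $j$-th copy of $(\mathfrak f_{\mathbb R})_j$ satisfying (19) in layer $j$. These vectors commute, and every layer is of type (a). The same holds for the suspension, with the central series $\mathfrak n_j\oplus\operatorname{span}(\partial_j,\dots,\partial_e)$. ∎
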